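\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sect}[2]{\bigskip\bigskip\noindent{\bf #1.\ #2}\par\nobreak\bigskip\noindent}
\newcommand{\stat}[2]{\bigskip\noindent{\bf #1} {\em #2}\par\bigskip}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\OO}{{\cal O}}
\newcommand{\bw}{{\textstyle\bigwedge}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\large\bf On the vanishing of generic Koszul modules}

\sect{0}{Introduction, main results}
To a complex vector space $V$ of dimension $n$, and a subspace
$K\subset\bw^2V$, Papadima and Suciu \cite{PS2} attached a graded module
$W(V,K)$ over the symmetric algebra of $V$, called its {\em Koszul module}
(see Section 1). These modules compute Chen ranks of groups, as well as
syzygies of certain degenerate varieties. In both settings, one wants to know
the degree in which they start to vanish.

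Let us call $K$ {\em nonresonant} if $K^\perp\subset\bw^2V^*$ contains no
nonzero decomposable element. This forces $\dim K\geq 2n-3$, and holds for a
general subspace of any such dimension. The basic result is due to Aprodu,
Farkas, Papadima, Raicu and Weyman \cite{AFPRW1}, \cite{AFPRW2}, who deduced
from it a new proof of the generic Green conjecture.

\stat{Theorem}{{\rm (\cite{AFPRW1}, \cite{AFPRW2}).}
If $n\geq 3$, and $K$ is nonresonant, then $W_q(V,K)=0$ for all $q\geq n-3$.}

We refer to this statement as the {\em Vanishing Theorem}. One degree lower,
$W_{n-4}(V,K)$ is the cokernel of a linear map whose source and target have
dimensions in the ratio $\dim K:(2n-2)$. The {\em generic vanishing conjecture}
of Aprodu, Farkas, Raicu and Suciu (\cite{AFRS}, Conjecture 1.7 and Section 8)
predicts that $W_{n-4}(V,K)=0$ for a general $K$, as soon as $\dim K$ reaches
$2n-2$. The boundary value is delicate: the same authors show that vanishing
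fails there for $n=5$, and they examine the cases $6\leq n\leq 10$ by computer.
The question is related to the Prym--Green conjecture in even genus, which
degenerates to a statement on a particular Koszul module (cf.\ \cite{Fa}; see
\cite{PW} and \cite{Tr} for the present state of that conjecture).

For arbitrary $n$, a cone construction reduces the case $\dim K\geq 3n-6$ to the
Vanishing Theorem (see (2.2)). We are not aware of an earlier result, valid for
all $n$, with a smaller coefficient of $n$. The aim of this note is to bring the
coefficient down to $8/3$.

\stat{Theorem 1.}{Let $n\geq 9$, and let $K\subset\bw^2V$ be a general subspace
of dimension
$$m\ \geq\ 3n-6-2\left\lfloor\frac{n-3}{6}\right\rfloor .$$
Then $W_q(V,K)=0$ for all $q\geq n-4$.}

This falls short of the full conjecture, which calls for the coefficient $2$.
Asymptotically, Theorem 1 covers one third of the interval between $2n-2$ and
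$3n-6$, and we do not prove vanishing in the remaining two thirds.

Let ${\mathfrak g}$ be the quotient of the free Lie algebra on $V$ by the ideal
generated by $K$. Then $W_q(V,K)$ is the part of
${\mathfrak g}'/{\mathfrak g}''$ spanned by brackets of length $q+2$
(cf.\ \cite{PS1}, \cite{PS2}). Hence we obtain:

\stat{Corollary 2.}{For $n$ and $m$ as in Theorem 1, the maximal metabelian
quotient of a Lie algebra with $n$ generators and $m$ general quadratic
relations is nilpotent of class at most $n-3$.}

Theorem 1 is the extreme case of an estimate which applies already when $m$ is
close to $5n/2$.

\stat{Theorem 3.}{Let $h$ and $b$ be integers with $3\leq h\leq (n-3)/2$, and
$0\leq 3b\leq h$. If $K\subset\bw^2V$ is a general subspace of dimension at least
$3n-6-h+b$, then
$$\dim W_{n-4}(V,K)\ \leq\ \dim S^{n-3}\big({\bf C}^{\,h-3b}\big).$$}

The proof is by specialization, in the spirit of Hirschowitz's {\em m\'ethode
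d'Horace} \cite{Hi}. On a hyperplane $x=0$, the degree $n-4$ falls within the
range of the Vanishing Theorem. What this theorem does not control is the
component normal to the hyperplane, which must be generated by {\em relations}
among the restricted bivectors. We produce enough relations by requiring $K$ to
contain $\bw^2Y_i$ for several three-dimensional subspaces $Y_i$. Each of them
costs one additional bivector, and eliminates three variables from the normal
component.

Section 1 fixes the notation. In Section 2 we carry out the restriction to a
hyperplane. Section 3 computes the ideal of minors which governs the relations,
and Section 4 completes the proofs.

\sect{1}{Some notation, preliminaries}
We work over ${\bf C}$, and write $SV=\bigoplus S^qV$ for the symmetric algebra.
The Koszul differential is the $SV$-linear map
$$\delta:\bw^2V\otimes SV\longrightarrow V\otimes SV,\qquad
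\delta\big((v\wedge v')\otimes f\big)=v'\otimes vf-v\otimes v'f .$$
For a subspace $E\subset V$, we denote by $Z_E$ the kernel of the multiplication
map $E\otimes SV\to SV$. A basis of $E$ is a regular sequence in $SV$, and so
$$Z_E=\delta\big(\bw^2E\otimes SV\big).$$
The Koszul module of $K\subset\bw^2V$ is
$$W(V,K)=Z_V/\delta(K\otimes SV).$$
It is graded so that $W_q(V,K)$ is a quotient of
$Z_{V,q}:=Z_V\cap(V\otimes S^{q+1}V)$.

This module is generated in degree zero, so vanishing in one degree implies
vanishing in all higher degrees. The dimension of $W_q(V,K)$ does not increase
when $K$ is enlarged. It is also an upper semicontinuous function of a system of
generators of $K$, whether or not they are linearly independent.

\stat{(1.1) Lemma.}{Let $E$ be a vector space of dimension $e\geq 3$, and let
$Y_1,\dots,Y_b$ be three-dimensional subspaces whose sum is direct. Then
$\bigoplus\bw^2Y_i$, together with $2e-3-2b$ general elements of $\bw^2E$, spans
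a nonresonant subspace.}

\pf For $P,Q\in E^*$, the element $P\wedge Q$ annihilates $\bw^2Y_i$ exactly when
the restrictions of $P$ and $Q$ to $Y_i$ are linearly dependent. This is a
condition of codimension two on the pair $(P,Q)$, and different indices $i$
involve disjoint sets of coordinates. Hence the planes annihilating
$\bigoplus\bw^2Y_i$ form a closed subset of dimension at most $2e-4-2b$ in the
Grassmannian $G(2,E^*)$. Such a subset misses the intersection of $2e-3-2b$
general Pl\"ucker hyperplanes.

\bigskip

Let $A$ and $B$ be vector spaces with bases $a_0,\dots,a_{r-1}$ and
$b_0,\dots,b_{t-1}$. We call the $r+t-1$ tensors
$$c_l=\sum_{i+\nu=l}a_i\otimes b_\nu\qquad(0\leq l\leq r+t-2)$$
the {\em Sylvester forms} of the pair. The following fact is classical; the roles
of $A$ and $B$ in it may be interchanged.

\stat{(1.2) Lemma.}{The maximal minors of the $t\times(r+t-1)$ matrix
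$(a_{l-\nu})_{\nu,l}$ span $S^tA$. Consequently, the $SA$-submodule of
$B\otimes SA$ generated by the Sylvester forms contains $B\otimes S^dA$ for all
$d\geq t$.}

\pf Given $0\leq i_0\leq\dots\leq i_{t-1}\leq r-1$, take the minor with columns
$l_\nu=i_\nu+\nu$. Its diagonal term is $a_{i_0}\cdots a_{i_{t-1}}$. By the
rearrangement inequality, every other term has a strictly larger sum of squares of
indices. Thus these minors are related to the monomials of degree $t$ by a
unitriangular matrix. The second statement follows from Cramer's rule.

\sect{2}{Restriction to a hyperplane}
We consider decompositions
$$V=U\oplus Y,\qquad U={\bf C}x\oplus U',\qquad V'=U'\oplus Y,$$
a subspace $T\subset\bw^2Y$, and a system
$\kappa=(\kappa_1,\dots,\kappa_s)$ of elements of $\bw^2V$. We write
$$\kappa_l=k_l+x\wedge v_l,\qquad k_l\in\bw^2V',\quad v_l\in V',$$
and we set
$$K=x\wedge U'+T+\langle\kappa_1,\dots,\kappa_s\rangle\subset\bw^2V,\qquad
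K'=T+\langle k_1,\dots,k_s\rangle\subset\bw^2V'.$$

Fix $q\geq 1$. By a {\em relation} we mean a system
$f_1,\dots,f_s\in S^qV'$ such that
$$\sum_l\delta(k_l\otimes f_l)\in\delta(T\otimes S^qV').$$
Its {\em normal part} is the class of $\sum v_lf_l$ in $SV'/(U')=SY$. The normal
parts of all relations form a subspace $N\subset S^{q+1}Y$.

\stat{(2.1) Proposition.}{Assume that $W_q(V',K')=0$, and that
$W_{q-1}(V,K+\bw^2U)=0$. Then
$\dim W_q(V,K)\leq\dim\big(S^{q+1}Y/N\big)$.}

\pf Let $\theta\in Z_{V,q}$. Reducing its polynomial coefficients modulo $x$, we get
$$\theta\equiv\theta'+x\otimes\varphi,\qquad
\theta'\in V'\otimes S^{q+1}V',\quad\varphi\in S^{q+1}V',$$
and $\theta'$ lies in the kernel of the multiplication $V'\otimes SV'\to SV'$.
For $f\in S^qV'$ and $u\in U'$, the same reduction gives
$$\delta(\kappa_l\otimes f)\equiv\delta(k_l\otimes f)-x\otimes v_lf,\qquad
\delta\big((x\wedge u)\otimes f\big)\equiv-x\otimes uf.\leqno(*)$$
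By the first hypothesis and $(*)$, every class in $W_q(V,K)$ has a representative
with $\theta'=0$. It suffices to show that such a representative belongs to
$\delta(K\otimes SV)$ whenever the class of $\varphi$ in $SY$ belongs to $N$.

In that case, we choose a relation whose normal part is this class, and add to
$\theta$ the corresponding element of $\delta(K\otimes S^qV')$. By $(*)$, we still
have $\theta'=0$, and now $\varphi\in(U')$. The second formula in $(*)$ allows us
to assume further that $\varphi=0$. Then $\theta=x\theta_1$, with
$\theta_1\in Z_{V,q-1}$.

By the second hypothesis, $\theta_1$ belongs to
$\delta(K\otimes SV)+\delta(\bw^2U'\otimes SV)$. We conclude by means of the
identity
$$\delta\big((u\wedge u')\otimes x\big)=
\delta\big((x\wedge u')\otimes u\big)-\delta\big((x\wedge u)\otimes u'\big)
\qquad(u,u'\in U').$$

\medskip\noindent
{\bf (2.2) Remark.} Take $Y=0$, $q=n-4$, and $K'$ nonresonant of dimension
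$2n-5$. The first hypothesis holds by the Vanishing Theorem, and the second is
trivial. Thus $W_{n-4}(V,K)=0$ for the cone $K=x\wedge V'+K'$, which has
dimension $3n-6$. Taking $Y\neq 0$ saves $\dim Y$ bivectors, but then we have to
show that $N$ is large.

\sect{3}{An ideal of minors}
In this Section, $Y$ is a vector space of dimension $h\geq 3$, $Y_1\subset Y$ is a
three-dimensional subspace, and $K_Y\subset\bw^2Y$ is nonresonant. The
differential $\delta$ induces a matrix of linear forms
$$K_Y\otimes SY\longrightarrow(Y/Y_1)\otimes SY,$$
and we denote by $I\subset SY$ the ideal generated by its minors of size $h-3$.
For $h=3$, this is the unit ideal.

\stat{(3.1) Proposition.}{The ideal $I$ contains $Y_1\cdot S^{d-1}Y$ for any
$d\geq\max\{1,2h-6\}$.}

\pf We may assume that $e:=h-3\geq 1$; note that $d\geq e$. Let ${\bf P}$ be the
projective space of lines in $Y^*$, and ${\bf Q}\cong{\bf P}^{e-1}$ the linear
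subspace defined by $Y_1$. On ${\bf P}\times{\bf Q}$, consider the section $\sigma$
of $K_Y^*\otimes\OO(1,1)$ whose value at $(P,Q)$ is the restriction of
$P\wedge Q$ to $K_Y$.

By nonresonance, $\sigma$ vanishes exactly on the diagonal $\Delta\cong{\bf Q}$.
In particular, our matrix drops rank along ${\bf Q}$, and thus $I\subset(Y_1)$.
It is therefore enough to prove that
$$\dim(SY/I)_d\ \leq\ \dim S^d(Y/Y_1).$$
We do this by computing in two ways the hypercohomology of the Koszul complex
${\cal K}$ of $\sigma$, twisted by $\OO(d,0)$. Its term of degree $-i$ is
$\bw^iK_Y\otimes\OO(d-i,-i)$.

The derived direct image of ${\cal K}$ on ${\bf P}$ is the Eagon--Northcott
complex of our matrix, twisted by $\OO(d)$ (cf.\ \cite{EN}, and \cite{La},
Appendix B.2; this construction requires no exactness hypothesis). It has
$\OO(d)$ in degree $0$, and a sum of copies of $\OO(d-e-a)$ in degree $-a-1$,
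for $a\geq 0$. Its last map is given by the maximal minors. The only higher
cohomology of these terms is $H^{h-1}$, which occurs for $a\geq d-e+h$, hence in
total degree $h-2-a\leq-2$. It follows that
$${\bf H}^0({\cal K})\cong(SY/I)_d .$$

Next we determine the homology sheaves of ${\cal K}$. At a point $(Q,Q)$ of
$\Delta$, the derivative of $\sigma$ along ${\bf P}$ is the map
$Y^*/{\bf C}Q\to K_Y^*$, $P\mapsto P\wedge Q$. It is injective, again by
nonresonance. Hence the zero scheme of $\sigma$ is the smooth variety $\Delta$.
Its excess bundle is ${\cal G}(2)$, where ${\cal G}$ is the vector bundle on
${\bf Q}$ defined by the exact sequence
$$0\longrightarrow\OO(-2)\longrightarrow Y^*\otimes\OO(-1)\longrightarrow
K_Y^*\otimes\OO\longrightarrow{\cal G}\longrightarrow 0.$$
In a suitable local frame, $\sigma$ consists of a regular sequence followed by
zeroes. The homology of ${\cal K}$ in degree $-i$ is therefore
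$(\bw^i{\cal G}^*)(d-2i)$, and we get
$$\dim{\bf H}^0({\cal K})\ \leq\ \sum_{i=0}^{e-1}
h^i\big({\bf Q},(\bw^i{\cal G}^*)(d-2i)\big).$$
The term $i=0$ equals $\dim S^d(Y/Y_1)$. It remains to see that the others vanish.

The resolution above shows that ${\cal G}$ is $0$-regular, and that
$\det{\cal G}=\OO(h-2)$. In characteristic zero, the exterior powers of a
$0$-regular vector bundle on a projective space are $0$-regular (\cite{La},
Section 1.8). If $\rho$ denotes the rank of ${\cal G}$, then
$$(\bw^i{\cal G}^*)(d-2i)\cong(\bw^{\rho-i}{\cal G})(d-2i-h+2).$$
For $i\geq 1$, the group $H^i$ of this bundle vanishes when $d-2i-h+2\geq-i$,
that is, when $d\geq h-2+i$. This inequality holds, since $i\leq h-4$ and
$d\geq 2h-6$.

\sect{4}{Proofs of main results}
We keep the notation of Section 2, and fix $h$ and $b$ as in Theorem 3. We take
$$\dim Y=h,\qquad\dim U=j:=n-h,\qquad q=n-4,\qquad s=2n-5-2b.$$
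We choose a decomposition $Y=Y_0\oplus Y_1\oplus\dots\oplus Y_b$, with
$\dim Y_i=3$ for $i\geq 1$, and we put $T=\bigoplus_{i\geq 1}\bw^2Y_i$. For any
$\kappa\in(\bw^2V)^s$, we then have
$$\dim K\leq(j-1)+3b+s=3n-6-h+b.$$

Two of the conditions we need will be checked on one special system
$\kappa^0$, defined as follows. Choose bases $u_0,\dots,u_{j-1}$ of $U$ and
$y_0,\dots,y_{h-1}$ of $Y$, and set $A=\langle u_0,u_1\rangle$,
$B=\langle y_0,y_1\rangle$. Let $M\subset U\otimes Y$ be spanned by $A\otimes B$
and the Sylvester forms $c_0,\dots,c_{n-2}$. Since $c_0,c_1\in A\otimes B$, we have
$\dim M\leq n+1$. We view $M$ inside $\bw^2V$ via $u\otimes y\mapsto u\wedge y$.

By (1.1), there are $2h-3-2b$ elements of $\bw^2Y$ which span, together with $T$, a
nonresonant subspace $K_Y\subset\bw^2Y$. The assumption $2h\leq n-3$ gives
$$(n+1)+(2h-3-2b)\leq s.$$
We let $\kappa^0$ consist of these elements, of $n+1$ generators of $M$ which
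include the Sylvester forms, and of zeroes.

\stat{(4.1) Lemma.}{For general $\kappa$, we have $W_{n-5}(V,K+\bw^2U)=0$.}

\pf By semicontinuity, we may take $\kappa=\kappa^0$. Then $K+\bw^2U$ equals
$K^+:=\bw^2U+M+K_Y$. We bigrade $SV$ and $V\otimes SV$ by the total degrees
$(\alpha,\beta)$ in $U$ and $Y$. We have to show that any $\theta\in Z_V$ of
bidegree $(\alpha,\beta)$, with $\alpha+\beta=n-3$, lies in
$\delta(K^+\otimes SV)$.

Let $\theta_Y$ be the component of $\theta$ in $Y\otimes SV$. If $\theta_Y=0$, then
$\theta\in Z_U=\delta(\bw^2U\otimes SV)$. So it suffices to cancel $\theta_Y$. The
$Y$-component of $\delta((u\wedge y)\otimes f)$ is $y\otimes uf$. Hence (1.2)
settles the case $\alpha\geq h$, and we assume from now on that $\alpha\leq h-1$.

Let $F\in S^\alpha U\otimes S^\beta Y$ be the image of $\theta_Y$ under
multiplication. Denote by $(M)\subset SV$ the ideal generated by the elements of
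$M$, seen as quadrics. We claim that $F\in(M)$.

If $\alpha=0$, then $\theta=\theta_Y$, and $F=0$. If $\alpha\geq 1$ and
$\beta\geq j$, the claim follows from (1.2). Since $\alpha+\beta=h+j-3$, the only
bidegrees left are $(h-2,j-1)$ and $(h-1,j-2)$. Modulo $B$, the forms
$c_2,\dots,c_{n-2}$ become the Sylvester forms of $(U,Y/B)$, and modulo $A$ they
become those of $(U/A,Y)$. Thus (1.2) gives
$$S^{\alpha'}U\otimes S^{\beta'}Y\ \subset\ \big((M)+(A)\big)\cap\big((M)+(B)\big)
\qquad\mbox{for }\alpha'\geq h-2,\ \beta'\geq j-2.$$
In bidegree $(h-2,j-1)$, we first write $F$, modulo $(M)$, as an element of
$B\cdot(S^{h-2}U\otimes S^{j-2}Y)$. A second application puts it in
$(M)+(A)(B)=(M)$. In bidegree $(h-1,j-2)$, we argue in the same way, with $A$ and
$B$ interchanged. This proves the claim.

After subtracting an element of $\delta(M\otimes SV)$, we may now assume that $F=0$.
Then $\theta_Y$ belongs to
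$$S^\alpha U\otimes\mbox{Ker}\big(Y\otimes S^{\beta-1}Y\to S^\beta Y\big).$$
We have $\beta-2\geq n-4-h\geq h-3$, so the Vanishing Theorem gives
$W_{\beta-2}(Y,K_Y)=0$. Therefore $\theta_Y\in\delta(K_Y\otimes SV)$, which ends
the proof.

\stat{(4.2) Lemma.}{For general $\kappa$, we have
$\dim(S^{n-3}Y/N)\leq\dim S^{n-3}Y_0$.}

\pf For $1\leq i\leq b$, we form a matrix $\Phi_i$ with entries in $V'$. Its
columns are indexed by a basis of $T$, and by $k_1,\dots,k_s$. The first $n-4$
entries of the column of a bivector $k$ are the coordinates of the image of
$\delta(k\otimes 1)$ in $(V'/Y_i)\otimes V'$. The last entry is $v_l$ in the
column of $k_l$, and zero in the columns coming from $T$. Thus $\Phi_i$ has $n-3$
rows.

Select $n-3$ columns, and let $f_k\in S^{n-4}V'$ be the cofactors of the last row
in the resulting square matrix. Put $f_k=0$ for the other columns. The element
$\sum_k\delta(k\otimes f_k)$ has zero image in $(V'/Y_i)\otimes SV'$, and it is
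killed by multiplication. Hence it belongs to
$$\mbox{Ker}\big(Y_i\otimes SV'\to SV'\big)=\delta\big(\bw^2Y_i\otimes SV'\big)
\subset\delta(T\otimes SV').$$
So the polynomials $f_{k_l}$ form a relation. Its normal part is the chosen maximal
minor of $\Phi_i$, reduced modulo $(U')$.

It follows that $N$ contains the span $N_0$ of the reductions of all the maximal
minors of $\Phi_1,\dots,\Phi_b$. The dimension of $N_0$ is lower semicontinuous in
$\kappa$, and so it is enough to bound its codimension for $\kappa=\kappa^0$.

For this system, the reduction of $\Phi_i$ modulo $(U')$ is block diagonal. One
block has the columns coming from $M$, and $j$ rows, namely those of $U'$ and the
last one. Up to an invertible change of rows, it contains the matrix of the
Sylvester forms, with entries in $Y$. By (1.2), its maximal minors span $S^jY$.

The other block has the rows of $Y/Y_i$, and its columns span $K_Y$. Its maximal
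minors generate the ideal $I$ attached in Section 3 to $Y_i\subset Y$. Therefore
$N_0$ contains $S^jY\cdot I_{h-3}=I_{n-3}$. As $n-3\geq 2h$, Proposition (3.1)
shows that $N_0\supset Y_i\cdot S^{n-4}Y$. This holds for all $i\geq 1$, and hence
$S^{n-3}Y/N_0$ is a quotient of $S^{n-3}Y_0$.

\bigskip\noindent
{\bf Proof of Theorem 3.} Take $\kappa$ general in the irreducible variety
$(\bw^2V)^s$. Then $k_1,\dots,k_s$ are general in $\bw^2V'$, and
$s=2\dim V'-3-2b$. By (1.1), the subspace $K'$ is nonresonant, and the Vanishing
Theorem gives $W_{n-4}(V',K')=0$. The second hypothesis of (2.1) is provided by
(4.1). From (2.1) and (4.2) we get
$$\dim W_{n-4}(V,K)\leq\dim S^{n-3}Y_0,\qquad\mbox{where }\dim Y_0=h-3b.$$
The subspace $K$ has dimension at most $3n-6-h+b$. The inequality persists when we
enlarge $K$ to the prescribed dimension. By semicontinuity, it then holds for a
general subspace of that dimension.

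\bigskip\noindent
{\bf Proof of Theorem 1.} We apply Theorem 3 with $b=\lfloor(n-3)/6\rfloor$ and
$h=3b$. Then $3\leq h\leq(n-3)/2$, and $3n-6-h+b=3n-6-2b$. Since $h-3b=0$, we obtain
$W_{n-4}(V,K)=0$, and hence $W_q(V,K)=0$ for all $q\geq n-4$.

\end{document}
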